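\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[total={5in, 8in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\mc}{\mathcal}

\title{Constructive Quantum Logics without Prime Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguilera and Massas [arXiv:2503.15292] showed how to axiomatize the
intersection of a quantum logic and a superintuitionistic logic over
Holliday's fundamental logic. Their proof rests on a representation of
lattices by prime filters. We give a short syntactic proof of the full
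theorem, consisting of two inductions on derivations and a truth-table
argument. It needs no algebraic semantics and no form of choice, and it turns
derivations of an entailment in the two given logics into a derivation from
the axioms for their intersection.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We start from a question about proofs: \textit{Given a quantum proof and a
constructive proof of the same entailment, how does one obtain a proof that is
acceptable from both standpoints?} We shall see that the answer is short, and
that it gives a simpler proof of the axiomatization theorem for constructive
quantum logics.

The comparison of quantum logic with intuitionism goes back to Birkhoff and
von Neumann \cite{BvN36}. Holliday \cite{Ho23} introduced \textit{fundamental
logic}, a common weakening of orthologic and intuitionistic logic in the
signature $\{\wedge,\vee,\lnot\}$, and asked for an axiomatization of all that
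these two logics share. Aguilera and Massas \cite{AM25} found one. It consists
of the axiom \textup{(Ex)}:
\begin{multline*}
\lnot\big[a\wedge((b\wedge c)\vee(b\wedge d))\big]
  \wedge a\wedge(c\vee e)\wedge\lnot\lnot f
  \;\vdash\; \lnot\lnot(a\wedge f)\\
\wedge\big[(a\wedge c)\vee(a\wedge e)\vee f\big]
\wedge\big[(b\wedge(c\vee d))\vee\lnot(b\wedge(c\vee d))\big].
\end{multline*}
Their main theorem covers arbitrary extensions of the two logics.

\begin{theorem}[{Aguilera and Massas \cite[Theorem 1.2]{AM25}}]\label{Main}
In the signature $\{\wedge,\vee,\lnot\}$, let $\mc L_O$ be orthologic plus
axioms $\{\phi_i\vdash\psi_i\}_i$, and let $\mc L_I$ be intuitionistic logic
plus axioms $\{\chi_j\vdash\theta_j\}_j$, both logics being consistent. Let
$\mc L$ be fundamental logic plus:
\begin{enumerate}
\item $\phi_i\vdash\lnot\lnot\psi_i$, for all $i$;
\item $\chi_j\vdash\theta_j\vee\lnot\theta_j$, for all $j$;
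\item \textup{(Ex)}.
\end{enumerate}
Then $\mc L=\mc L_O\cap\mc L_I$.
\end{theorem}

Consistency is a tacit assumption in \cite{AM25}, and a necessary one
(Remark~\ref{RemCons}). When both families of axioms are empty, $\mc L$ is
called \textit{Ex-logic}.

The proof in \cite{AM25} embeds each lattice satisfying \textup{(Ex)} into the
product of an ortholattice and a pseudo-complemented distributive lattice. The
second factor is built from prime filters, and this takes two separate
applications of Zorn's lemma: one to separate elements, and one to show that
negation is preserved. The extra axioms are then transferred to the factors.
Aguilera and Massas \cite{AM26} have since added an implication, building on
the same embedding. Holliday and Massas \cite{HM26} have noted that Ex-logic
is canonical, and axiomatizations of its variety are the subject of a talk by
Behrisch \cite{Be25}. We are not aware of an earlier proof of
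Theorem~\ref{Main} that avoids the prime filter construction.

Our proof shows that the translations which Theorem~\ref{Main} applies to
axioms are valid for all derivable entailments. If $\phi\vdash\psi$ holds in
$\mc L_O$, then $\mc L$ derives $\phi\vdash\lnot\lnot\psi$. If it holds in
$\mc L_I$, then $\mc L$ derives $\phi\vdash\psi\vee\lnot\psi$. An instance of
\textup{(Ex)} gives
\[
\lnot\lnot\psi\wedge(\psi\vee\lnot\psi)\vdash\psi,
\]
and completeness follows. The new step is the second translation. We carry one
fixed instance of excluded middle through the intuitionistic derivation as an
extra disjunct, which makes distributivity available. The two rules for
negation have conclusions of the form $\alpha\vdash\lnot\beta$, and we obtain
these directly from their truth tables, without using the premises.

Several ingredients are borrowed. The soundness argument and the extraction of
\textup{(Nu)}, \textup{(Vi)} and \textup{(Cl)} from \textup{(Ex)} follow
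\cite{AM25}, where \textup{(Nu)} is credited to Holliday. The first
translation is a syntactic form of the ortholattice quotient of \cite{AM25},
and is related to the negative translation in \cite{Ho23}. The truth-table
argument is Kalm\'ar's \cite{Ka35}, used here to prove a form of Glivenko's
theorem \cite{Gl29}. Carrying a fixed disjunct is reminiscent of Friedman's
translation \cite{Fr78}. The displayed law is the familiar decomposition of an
element into a regular and a dense part; see Chen and Gr\"atzer \cite{CG69}.
Everything needed for Theorem~\ref{Main} is proved below.

In \S\ref{SFund} we fix the calculi and give the truth-table argument. In
\S\ref{SEx} we check that \textup{(Ex)} is sound and list four of its
consequences. The two translations occupy \S\ref{STrans}. In \S\ref{SMain} we
deduce Theorem~\ref{Main}, and recover the embedding theorem from it.

\section{Fundamental Logic}\label{SFund}
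Formulas are built from variables, $\top$ and $\bot$ using $\wedge$, $\vee$
and $\lnot$.

\begin{definition}[Holliday \cite{Ho23}]
\textit{Fundamental logic} $\vdash_F$ is the least relation on formulas that
contains the entailments
\begin{gather*}
\alpha\vdash\alpha,\qquad \bot\vdash\alpha,\qquad \alpha\vdash\top,\qquad
\alpha\vdash\lnot\lnot\alpha,\qquad \alpha\wedge\lnot\alpha\vdash\bot,\\
\alpha\wedge\beta\vdash\alpha,\qquad \alpha\wedge\beta\vdash\beta,\qquad
\alpha\vdash\alpha\vee\beta,\qquad \beta\vdash\alpha\vee\beta,
\end{gather*}
and is closed under the rules
\begin{gather*}
\frac{\alpha\vdash\beta\qquad\beta\vdash\gamma}{\alpha\vdash\gamma}
\;(\mathrm{cut})\qquad\qquad
\frac{\alpha\vdash\beta}{\lnot\beta\vdash\lnot\alpha}\;(\lnot)\\[4pt]
\frac{\alpha\vdash\beta\qquad\alpha\vdash\gamma}{\alpha\vdash\beta\wedge\gamma}
\;(\wedge)\qquad\qquad
\frac{\alpha\vdash\gamma\qquad\beta\vdash\gamma}{\alpha\vee\beta\vdash\gamma}
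\;(\vee).
\end{gather*}
\end{definition}

Adding an axiom to a logic means adding all its substitution instances and
closing under the rules of that logic. \textit{Orthologic} is fundamental
logic plus $\lnot\lnot a\vdash a$. \textit{Intuitionistic logic} is
fundamental logic plus distributivity,
$a\wedge(b\vee c)\vdash(a\wedge b)\vee(a\wedge c)$, and the pseudo-complement
rule
\[
\frac{\alpha\wedge\beta\vdash\bot}{\alpha\vdash\lnot\beta}\;(\mathrm{pc}).
\]
Over fundamental logic this rule is interchangeable with the axiom
\begin{equation}\label{eqPC}
a\wedge\lnot(a\wedge b)\vdash\lnot b.
\end{equation}
All these logics and their axiomatic extensions are closed under substitution.
A logic is \textit{consistent} if it does not derive $\top\vdash\bot$. We
write $\vdash_C$ for classical entailment, defined by truth tables.

We use the lattice laws for $\wedge$ and $\vee$ without comment, as well as
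the following facts, which hold in every extension of fundamental logic by
axioms.
\begin{enumerate}
\item[(F1)] If $\alpha\vdash\lnot\beta$, then
$\beta\vdash\lnot\lnot\beta\vdash\lnot\alpha$. In particular,
$\top\vdash\lnot\bot$. Also, $\lnot\lnot\lnot\alpha\vdash\lnot\alpha$ by
$(\lnot)$.
\item[(F2)] $\lnot\alpha\wedge\lnot\beta\vdash\lnot(\alpha\vee\beta)$. Indeed,
by (F1), each of $\alpha$ and $\beta$ entails
$\lnot(\lnot\alpha\wedge\lnot\beta)$; now apply $(\vee)$ and (F1).
\item[(F3)] $\top\vdash\lnot\lnot(\alpha\vee\lnot\alpha)$, because
$\lnot(\alpha\vee\lnot\alpha)\vdash\lnot\alpha\wedge\lnot\lnot\alpha\vdash\bot$.
\end{enumerate}

\subsection{Truth tables}
\begin{lemma}[after Kalm\'ar]\label{Kalmar}
Fix a truth assignment to $p_1,\dots,p_n$. Let $\ell_k$ be whichever of $p_k$
and $\lnot p_k$ is true, and let $\mu=\ell_1\wedge\dots\wedge\ell_n$
\textup{(}$\mu=\top$ if $n=0$\textup{)}. For every formula $\gamma$ in these
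variables, $\mu\vdash_F\gamma$ if $\gamma$ is true, and
$\mu\vdash_F\lnot\gamma$ if $\gamma$ is false.
\end{lemma}
\begin{proof}
Induct on $\gamma$. Variables and constants are immediate, given
$\top\vdash\lnot\bot$. For a true conjunction use $(\wedge)$, and for a false
one use $(\lnot)$. A true disjunction follows from a true disjunct, and for a
false one use (F2). For a true negation there is nothing to do, and for a
false one use $\alpha\vdash\lnot\lnot\alpha$.
\end{proof}

It follows that \textit{the consistent logics $\mc L_O$ and $\mc L_I$ are
contained in $\vdash_C$}. Indeed, suppose one of them derives
$\alpha\vdash\beta$, and some assignment makes $\alpha$ true and $\beta$
false. Substitute $\top$ and $\bot$ for the variables accordingly, obtaining
$\alpha'\vdash\beta'$. The case $n=0$ of the lemma gives
$\top\vdash\alpha'\vdash\beta'$ and $\top\vdash\lnot\beta'$, so
$\top\vdash\bot$.

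\begin{lemma}[after Glivenko]\label{Glivenko}
Let $\preceq$ be a relation on formulas that contains $\vdash_F$, is closed
under \textup{(cut)} and $(\wedge)$, and satisfies the splitting law
\[
\lnot(\beta\wedge\gamma)\wedge\lnot(\beta\wedge\lnot\gamma)\preceq\lnot\beta
\tag{Sp}
\]
for all $\beta,\gamma$. Then $\alpha\vdash_C\lnot\beta$ implies
$\alpha\preceq\lnot\beta$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_n$ be the variables of $\alpha$ and $\beta$. We show, by
downward induction on $k\leq n$, that
\[
\alpha\preceq\lnot(\beta\wedge\ell_1\wedge\dots\wedge\ell_k)
\]
for every choice of literals $\ell_r\in\{p_r,\lnot p_r\}$. For $k=n$, the
literals determine an assignment, which makes $\beta$ or $\alpha$ false. In
either case Lemma~\ref{Kalmar} gives
$\beta\wedge\ell_1\wedge\dots\wedge\ell_n\vdash_F\lnot\alpha$, and (F1)
applies. To pass from $k+1$ to $k$, combine the two choices of $\ell_{k+1}$
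using $(\wedge)$ and (Sp). The case $k=0$ is the lemma.
\end{proof}

Intuitionistic logic satisfies (Sp): by \eqref{eqPC}, the left side together
with $\beta$ entails both $\lnot\gamma$ and $\lnot\lnot\gamma$, so (pc)
applies. Thus Glivenko's theorem is a special case of Lemma~\ref{Glivenko}.

\section{The Axiom (Ex)}\label{SEx}
\begin{lemma}\label{Sound}
Both orthologic and intuitionistic logic derive \textup{(Ex)}.
\end{lemma}
\begin{proof}
Let $A$ be the antecedent of (Ex), and let $y=b\wedge(c\vee d)$. In
orthologic, $A\vdash a\wedge f$, which gives the first two conjuncts of the
consequent. The third, $y\vee\lnot y$, follows from (F3) and double-negation
elimination.

In intuitionistic logic, \eqref{eqPC} gives
$A\wedge\lnot(a\wedge f)\vdash\lnot f\wedge\lnot\lnot f\vdash\bot$, so the
first conjunct follows by (pc). The second follows by distributivity.
Distributivity also gives $A\wedge y\vdash\bot$, so $A\vdash\lnot y$ by (pc),
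and the third follows.
\end{proof}

\subsection{Consequences of (Ex)}
\begin{lemma}\label{Conseq}
Ex-logic derives the following, where $y=b\wedge(c\vee\lnot c)$:
\begin{align*}
\lnot\lnot a\wedge\lnot\lnot f&\vdash\lnot\lnot(a\wedge f),\tag{Nu}\\
a\wedge(c\vee e)\wedge\lnot\lnot f&\vdash(a\wedge c)\vee(a\wedge e)\vee f,
\tag{Vi}\\
\lnot(b\wedge c)\wedge\lnot(b\wedge\lnot c)&\vdash y\vee\lnot y,\tag{Cl$_0$}\\
\lnot\lnot a\wedge(a\vee\lnot a)&\vdash a.\tag{Rd}
\end{align*}
\end{lemma}
\begin{proof}
Put $b=\bot$ in (Ex). The first conjunct of the antecedent becomes equivalent
to $\top$, and we read off (Vi). If moreover $c=\top$, we read off
$a\wedge\lnot\lnot f\vdash\lnot\lnot(a\wedge f)$. Using this twice gives (Nu):
\[
\lnot\lnot a\wedge\lnot\lnot f\vdash\lnot\lnot(\lnot\lnot a\wedge f)
\vdash\lnot\lnot\lnot\lnot(a\wedge f)\vdash\lnot\lnot(a\wedge f).
\]
For (Cl$_0$), put $a=e=f=\top$ and $d=\lnot c$ in (Ex), and use (F2). Finally,
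substituting $\lnot\lnot a,\,a,\,\lnot a,\,a$ for $a,c,e,f$ in (Vi) gives
\[
\lnot\lnot a\wedge(a\vee\lnot a)\vdash
(\lnot\lnot a\wedge a)\vee(\lnot\lnot a\wedge\lnot a)\vee a\vdash a.\qedhere
\]
\end{proof}

The entailment (Cl$_0$) is a two-variable instance of the axiom (Cl) of
\cite{AM25}. No other instance will be needed.

\section{The Translation Theorem}\label{STrans}
From now on $\vdash_O$, $\vdash_I$ and $\vdash$ denote derivability in the
logics $\mc L_O$, $\mc L_I$ and $\mc L$ of Theorem~\ref{Main}.

\begin{theorem}[The Translation Theorem]\label{Trans}
For all formulas $\phi$ and $\psi$:
\begin{enumerate}
\item if $\phi\vdash_O\psi$, then $\phi\vdash\lnot\lnot\psi$;
\item if $\phi\vdash_I\psi$, then $\phi\vdash\psi\vee\lnot\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
Induct on the derivation. The initial entailments of fundamental logic are
covered by $\beta\vdash\lnot\lnot\beta$. Double-negation elimination
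translates to $\lnot\lnot\beta\vdash\lnot\lnot\beta$, and the extra axioms
translate to axioms of $\mc L$. The rule $(\vee)$ translates to an instance of
itself, and $(\wedge)$ is covered by (Nu). For (cut), note that
$\beta\vdash\lnot\lnot\gamma$ implies
$\lnot\lnot\beta\vdash\lnot\lnot\gamma$. For $(\lnot)$, note that
$\alpha\vdash\lnot\lnot\beta$ implies
$\lnot\beta\vdash\lnot\alpha\vdash\lnot\lnot\lnot\alpha$ by (F1).
\end{proof}

For part 2, fix $\psi$, let $\delta=\psi\vee\lnot\psi$, and define
\[
\alpha\preceq\beta\quad\text{if and only if}\quad\alpha\vdash\beta\vee\delta.
\]

\begin{claim}\label{Lattice}
The relation $\preceq$ contains $\vdash$ and all instances of distributivity,
and it is closed under \textup{(cut)}, $(\vee)$ and $(\wedge)$.
\end{claim}
\begin{proof}
Containment of $\vdash$ and closure under (cut) and $(\vee)$ are immediate.
Since $\top\vdash\lnot\lnot\delta$ by (F3), putting $f=\delta$ in (Vi) gives
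distributivity:
\[
\alpha\wedge(\beta\vee\gamma)\preceq(\alpha\wedge\beta)\vee(\alpha\wedge\gamma).
\]
The case $\gamma=\delta$ shows that
$\alpha\wedge(\beta\vee\delta)\preceq\alpha\wedge\beta$ for all $\alpha,\beta$.
If $\alpha\preceq\beta$ and $\alpha\preceq\gamma$, two uses of this give
\[
\alpha\vdash(\beta\vee\delta)\wedge(\gamma\vee\delta)
\preceq(\beta\vee\delta)\wedge\gamma\preceq\beta\wedge\gamma.\qedhere
\]
\end{proof}

\begin{claim}\label{Negative}
If $\alpha\vdash_C\lnot\beta$, then $\alpha\preceq\lnot\beta$.
\end{claim}
\begin{proof}
By Claim~\ref{Lattice} and Lemma~\ref{Glivenko}, it suffices to check (Sp).
Let $u=\lnot(\beta\wedge\gamma)\wedge\lnot(\beta\wedge\lnot\gamma)$ and
$y=\beta\wedge(\gamma\vee\lnot\gamma)$. By (Cl$_0$) and distributivity,
\[
u\vdash u\wedge(y\vee\lnot y)\preceq(u\wedge y)\vee(u\wedge\lnot y).
\]
For the first disjunct, distributivity gives
\[
u\wedge y\preceq(u\wedge\beta\wedge\gamma)\vee(u\wedge\beta\wedge\lnot\gamma)
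\vdash\bot.
\]
For the second, (F3) and (Nu) give $\beta\vdash\lnot\lnot y$, so
$\lnot y\vdash\lnot\beta$ by (F1). Hence $u\preceq\lnot\beta$.
\end{proof}

\begin{proof}[Proof of part 2]
We show by induction on derivations that $\alpha\vdash_I\beta$ implies
$\alpha\preceq\beta$. Recall that every line of a derivation in $\mc L_I$ is
classically valid.
\begin{itemize}
\item Claim~\ref{Lattice} covers the initial entailments of fundamental logic,
distributivity, and the rules (cut), $(\vee)$ and $(\wedge)$.
\item The conclusion of $(\lnot)$ or (pc) has a negation on the right, so
Claim~\ref{Negative} covers these rules.
\item Let $\chi\vdash_I\theta$ be an instance of an extra axiom. Then
$\chi\preceq\lnot\lnot\theta$ by Claim~\ref{Negative}, and
$\chi\vdash\theta\vee\lnot\theta$ is an instance of an axiom of $\mc L$. So
$\chi\preceq\theta$ by $(\wedge)$ and (Rd).
\end{itemize}
In particular, $\phi\vdash_I\psi$ implies
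$\phi\vdash\psi\vee\delta\vdash\psi\vee\lnot\psi$.
\end{proof}

\section{Super-Ex Logics}\label{SMain}
\subsection{Proof of Theorem \ref{Main}}
If $\phi\vdash_O\psi$ and $\phi\vdash_I\psi$, then Theorem~\ref{Trans} and
(Rd) give
\[
\phi\vdash\lnot\lnot\psi\wedge(\psi\vee\lnot\psi)\vdash\psi.
\]
Thus $\mc L_O\cap\mc L_I\subseteq\mc L$.

For the reverse inclusion, we check that both logics derive the axioms of
$\mc L$. For (Ex) this is Lemma~\ref{Sound}. The entailment
$\phi_i\vdash\lnot\lnot\psi_i$ clearly belongs to $\mc L_O$. It is therefore
classically valid, and so it belongs to $\mc L_I$ by Glivenko's theorem
(Lemma~\ref{Glivenko}). The entailment $\chi_j\vdash\theta_j\vee\lnot\theta_j$
clearly belongs to $\mc L_I$, and it belongs to $\mc L_O$ by excluded
middle.\qed

\begin{remark}\label{RemCons}
Neither consistency assumption can be dropped. Suppose the only extra axiom is
$\top\vdash\bot$. If it is added to orthologic, then $\mc L$ is inconsistent,
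while $\mc L_O\cap\mc L_I$ is intuitionistic logic. If it is added to
intuitionistic logic, then $\mc L$ is Ex-logic, while $\mc L_O\cap\mc L_I$ is
orthologic.
\end{remark}

\subsection{Recovering the embedding}
The embedding theorem of \cite{AM25} played no part above, but it can be
recovered by a standard argument (compare J\'onsson \cite{Jo67}). Reading
$\vdash$ as $\leq$, the algebraic models of Ex-logic, orthologic and
intuitionistic logic are called \textit{Ex-lattices}, \textit{ortholattices}
and \textit{Heyting lattices}. Each class is a variety; for the last, use
\eqref{eqPC}. We need the theorem of Funayama and Nakayama \cite{FN42}: the
congruences of a lattice, and hence those of a lattice with additional
operations, form a distributive lattice.

\begin{corollary}[Aguilera and Massas \cite{AM25}]
Every Ex-lattice $L$ embeds subdirectly into the product of an ortholattice
and a Heyting lattice.
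\end{corollary}
\begin{proof}
Write $L\cong F/\Theta$, where $F$ is the Lindenbaum--Tarski algebra of
Ex-logic with one variable for each element of $L$. Interderivability in
orthologic and in intuitionistic logic defines congruences $\Theta_O$ and
$\Theta_I$ on $F$. Their intersection is the identity by Theorem~\ref{Main},
so
\[
(\Theta\vee\Theta_O)\cap(\Theta\vee\Theta_I)
=\Theta\vee(\Theta_O\cap\Theta_I)=\Theta.
\]
Hence $L$ embeds subdirectly into the product of $F/(\Theta\vee\Theta_O)$ and
$F/(\Theta\vee\Theta_I)$. These are quotients of the ortholattice $F/\Theta_O$
and of the Heyting lattice $F/\Theta_I$, respectively.
\end{proof}

\section{Conclusions}
The proof answers our opening question with a procedure. Doubly negate the
right-hand sides of the quantum derivation of $\phi\vdash\psi$, add the
disjunct $\psi\vee\lnot\psi$ to the right-hand sides of the constructive one,
repair the steps as in \S\ref{STrans}, and combine the results by (Rd). The
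repairs that use Lemma~\ref{Glivenko} run through a truth table, so their size
can be exponential in the number of variables. We end with two questions.

\begin{question}
Can derivations of an entailment in orthologic and in intuitionistic logic
always be combined into a derivation in Ex-logic of polynomial size?
\end{question}

\begin{question}
Is there a similar syntactic proof for the logic with implication studied in
\cite{AM26}? Truth tables will not suffice there, since Glivenko's theorem
does not extend from negations to implications.
\end{question}

\end{document}
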